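# Fourier integrals for potential functions of one-dimensional random walks and Lévy processes with arbitrary jumps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Psi$ be the characteristic exponent of a real Lévy process, or let $\Psi=1-\varphi$ with $\varphi$ a characteristic function. We show that $t\,\Im\{1/\Psi(t)\}$ is always integrable about the origin, and we bound its integral, to the exact order, by truncated second moments. This integrability, known as Tsukada's condition, has previously been assumed or verified under restrictions on the jumps. It follows that the potential function of every non-degenerate random walk on $\mathbb Z$ is given by an absolutely convergent Fourier integral. For Lévy processes we also remove the other usual hypothesis, the integrability of $1/(1+\Psi)$. Whenever the resolvent density is bounded and continuous, its inversion integral converges uniformly and the Fourier formula for the renormalized zero resolvent holds.

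**Key words**: potential function; characteristic exponent; renormalized zero resolvent; Tsukada's condition; Fourier inversion.

**AMS MSC (2020)**: Primary 60G50, 60G51; Secondary 60J45, 42A38.

## 1. Introduction and Statements of Results

We are concerned with the validity of two Fourier formulae of one-dimensional potential theory. Let $S_n$ be a random walk (r.w.) on $\mathbb Z$ started at $0$, with increment $X$ and $\varphi(t)=Ee^{itX}$. Its potential function is
$$a(x)=\sum_{n=0}^\infty\big(P[S_n=0]-P[S_n=-x]\big).$$
The series converges by a theorem of Spitzer [S, Section 28], and formal summation gives
$$a(x)=\frac1{2\pi}\int_{-\pi}^{\pi}\Re\,\frac{1-e^{ixt}}{1-\varphi(t)}\,dt. \tag{1.1}$$
For a Lévy process $Y$ with $Ee^{itY_s}=e^{-s\Psi(t)}$ and continuous resolvent densities $u_q$, the counterpart of $a$ is the renormalized zero resolvent $h(x)=\lim_{q\downarrow0}[u_q(0)-u_q(-x)]$. The counterpart of (1.1) is
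$$h(x)=\frac1\pi\int_0^\infty\Re\,\frac{1-e^{ixt}}{\Psi(t)}\,dt. \tag{1.2}$$

The difficulty lies in the part that is odd in $x$. Near $t=0$ it is of the size of $t\,\Im\{1/\Psi(t)\}$, while $t/|\Psi(t)|$ need not be integrable. Formula (1.2) has been studied under various assumptions by Yano [Y], Pantí [Pa] and Tsukada [T]. The assumptions of [T] are
$$\text{(A)}\quad\int_0^\infty\frac{dt}{|1+\Psi(t)|}<\infty,\qquad\qquad \text{(B)}\quad\int_0^1\Big|\Im\frac{t}{\Psi(t)}\Big|\,dt<\infty .$$
Takeda and Yano [TY] prove that $h$ exists under (A) alone, and they obtain (1.2) when the variance is finite. For r.w.s with zero mean and infinite variance, Uchiyama [U, Lemma 17] proves (B), and hence (1.1), under a lower bound on $|1-\varphi|$ (his condition (H)).

To our knowledge it has remained open whether (B) can ever fail, and whether (1.1) and (1.2) hold in general. We prove that (B) always holds and that (A) is not needed.

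To treat both settings at once, let
$$\Psi(t)=\tfrac12\sigma^2t^2-ibt+\int\big(1-e^{ity}+ity\mathbf 1_{\{|y|\le1\}}\big)\,\nu(dy).$$
The case $\Psi=1-\varphi$ is included, with $\sigma=0$ and $\nu$ the law of $X$ off the origin. For $x>0$ put $[y]_x=(y\wedge x)\vee(-x)$ and
$$\mu(x)=\nu\{|y|>x\},\qquad v(x)=\sigma^2+\int_{|y|\le x}y^2\,\nu(dy),\qquad V(x)=v(x)+x^2\mu(x),$$
$$A(x)=b+\int\big([y]_x-y\mathbf 1_{\{|y|\le1\}}\big)\,\nu(dy).$$
Unless $\Psi(t)=-ibt$, we have $v(r)>0$ for all large $r$.

**Theorem 1.** *There is an absolute constant $C_0$ such that, for every $\Psi$ and every $r>0$ with $v(r)>0$,*
$$\int_0^{1/r}\Big|\Im\frac{t}{\Psi(t)}\Big|\,dt\le\frac{C_0}{\sqrt{v(r)V(r)}}. \tag{1.3}$$
*In particular (B) holds whenever $\Psi$ has no zero in $(0,1]$.*

The order of the right side of (1.3) cannot be improved (Section 6.1). No unbounded monotone weight can be inserted in (B) (Section 6.2). If $\sigma>0$, letting $r\downarrow0$ shows that the integral over $(0,\infty)$ is at most $C_0/\sigma^2$.

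The next result decides exactly when the real part in (1.1) can be dropped.

**Theorem 2.** *Let $v(r)>0$ and*
$$J(r)=\int_r^\infty\frac{dx}{x\,\{V(x)+x|A(x)|\}}.$$
*Then*
$$\frac14J(r)\le\int_0^{1/r}\frac{t\,dt}{|\Psi(t)|}\le73\,J(r)+\frac{420}{\sqrt{v(r)V(r)}}.$$
*Thus $t/\Psi(t)$ is integrable about the origin if and only if $J(r)<\infty$.*

Up to constant factors, $x^{-2}\{V(x)+x|A(x)|\}$ is the function of Pruitt [Pr].

**Theorem 3.** *Let $X$ be integer valued and non-degenerate, with support generating $\mathbb Z$. Then for every $x\in\mathbb Z$ the integral in (1.1) converges absolutely and (1.1) holds. Moreover, as $N\to\infty$,*
$$\int_{-\pi}^\pi\Big|\Re\,\frac{(1-e^{ixt})\varphi(t)^N}{1-\varphi(t)}\Big|\,dt\to0. \tag{1.4}$$

Neither recurrence nor any moment is assumed. The proof does not use Spitzer's theorem, and it gives a rate of convergence for his series when the variance is infinite.

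**Corollary 4.** *Suppose in addition that $|\varphi(t)|<1$ for $0<|t|\le\pi$. Then for all large $N$ and all $x\in\mathbb Z$,*
$$\Big|\sum_{n\ge N}\big(P[S_n=0]-P[S_n=-x]\big)\Big|\le C\bigg[\frac{x^2}{\sqrt N}+\frac{|x|}{\sqrt{v(N^{1/3})V(N^{1/3})}}\bigg],$$
*where $C$ depends only on the law of $X$.*

For a Lévy process put $U_q(dy)=\int_0^\infty e^{-qs}P[Y_s\in dy]\,ds$. We assume only what is needed to define $h$:

(R) $U_1$ has a bounded continuous density.

By the theorems of Kesten [K] and Bretagnolle [Br] (see also [Be, Section II.5]), (R) holds if and only if $Y$ has unbounded variation and $\int\Re\{1/(1+\Psi)\}\,dt<\infty$. This equivalence is not used in the proofs. Condition (A) implies (R), but the converse fails (Section 6.3).

**Theorem 5.** *Suppose (R) holds.*

(i) *We have $\int_T^{2T}dt/|\Psi(t)|\to0$ as $T\to\infty$. For each $q>0$,*
$$u_q(x)=\lim_{T\to\infty}\frac1{2\pi}\int_{-T}^T\frac{e^{-ixt}}{q+\Psi(t)}\,dt\qquad\text{uniformly for }x\in\mathbb R .$$

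(ii) *The limit $h(x)$ exists locally uniformly in $x$, and (1.2) holds. The integral in (1.2) converges absolutely at $0$. At infinity it converges as an improper integral, uniformly in $x$.*

Section 2 contains three lemmas, from which Theorems 1 and 2 are derived in Section 3. Theorem 3 and Corollary 4 are proved in Section 4, and Theorem 5 in Section 5. Section 6 gives examples. We have not tried to optimize the numerical constants.

## 2. Preliminaries

Write $\Psi=R-iI$ with $R$ and $I$ real. Then $R\ge0$ and $\Im(1/\Psi)=I/(R^2+I^2)$.

The functions $V$ and $A$ are locally absolutely continuous on $(0,\infty)$, and almost everywhere
$$V'(x)=2x\mu(x),\qquad x|A'(x)|\le x\mu(x)=\tfrac12V'(x). \tag{2.1}$$
Since $V(x)=\sigma^2+\int(|y|\wedge x)^2\,\nu(dy)$, we also have $V(2x)\le4V(x)$. Put
$$g(x)=x|A(x)|,\qquad e(x)=\frac1x\int(|y|\wedge x)^3\,\nu(dy)=\frac3{2x}\int_0^xy\,V'(y)\,dy,$$
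and note that $e\le V$.

**Lemma 6.** *For $x>0$,*
$$R(t)\ge\tfrac13v(x)t^2+\int_{|y|>x}(1-\cos ty)\,\nu(dy)\qquad(|t|\le1/x), \tag{2.2}$$
$$x^2R(1/x)\le2V(x),\qquad\big|x^2I(1/x)-xA(x)\big|\le2e(x). \tag{2.3}$$

*Proof.* The bound (2.2) follows from $1-\cos u\ge u^2/3$ for $|u|\le1$. The first bound in (2.3) follows from $1-\cos u\le2(u^2\wedge1)$. For the second we use
$$I(t)=tA(x)+\int\big(\sin ty-t[y]_x\big)\,\nu(dy)$$
with $t=1/x$. The integrand is at most $|y/x|^3/6$ in modulus if $|y|\le x$, and at most $2$ otherwise. $\square$

The integral in (2.2) may nearly vanish at many points, because the large jumps may lie close to a lattice. The next lemma controls the total effect of these points. Its use of Jensen's inequality follows Esseen's proof [E] of the Kolmogorov–Rogozin inequality.

**Lemma 7.** *If $v(x)>0$, then*
$$\int_{1/2x}^{1/x}\frac{t\,dt}{R(t)}\le\frac{84}{\sqrt{v(x)V(x)}}.$$

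*Proof.* Put $\varepsilon=v(x)/12x^2$ and $\lambda=\mu(x)$. Let $Z$ have the law of $\nu$ conditioned on $\{|y|>x\}$; if $\lambda=0$, take $Z=2x$. By (2.2) and Jensen's inequality, for $1/2x\le t\le1/x$,
$$\frac1{R(t)}\le\frac1{\varepsilon+\lambda E[1-\cos tZ]}\le E\,\frac1{\varepsilon+\lambda(1-\cos tZ)}.$$
As a function of $t$, the last fraction has period $2\pi/|Z|<2\pi/x$. Its mean over a period is $\{\varepsilon(\varepsilon+2\lambda)\}^{-1/2}$.

The interval of integration is covered by whole periods of total length at most $(\frac12+2\pi)/x<7/x$. Also $\varepsilon+2\lambda\ge V(x)/12x^2$. Hence
$$\int_{1/2x}^{1/x}\frac{dt}{R(t)}\le\frac{84\,x}{\sqrt{v(x)V(x)}},$$
and it remains to use $t\le1/x$. $\square$

**Lemma 8.** *If $V(r)>0$, then*
$$\int_r^\infty\frac{e(x)}{V(x)^2}\frac{dx}x\le\frac3{V(r)},\qquad\int_r^\infty\frac{g(x)}{V(x)^2+g(x)^2}\frac{dx}x\le\frac3{V(r)}.$$

*Proof.* For the first bound we interchange the order of integration, as in the proof of [U, Lemma 17]. Since $V$ is non-decreasing, the integral equals
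$$\frac32\int_0^\infty yV'(y)\,dy\int_{y\vee r}^\infty\frac{dx}{x^2V(x)^2}\le\frac32\int_0^\infty\frac{V'(y)\,dy}{V(y\vee r)^2}\le\frac3{V(r)}.$$

For the second bound put $G=V^{-1}\arctan(g/V)$. Almost everywhere,
$$G'=\frac{g'}{V^2+g^2}-V'\bigg[\frac{\arctan(g/V)}{V^2}+\frac{g}{V(V^2+g^2)}\bigg].$$
The bracket is at most $(\pi+1)/2V^2$. By (2.1), $g'\ge g/x-\frac12V'$. Therefore
$$\frac{g}{x(V^2+g^2)}\le G'+\Big(1+\frac\pi2\Big)\frac{V'}{V^2}.$$
Integrate over $[r,r']$ and use $0\le G\le\pi/2V$. The result is at most
$$\frac{\pi}{2V(r')}+\Big(1+\frac\pi2\Big)\Big(\frac1{V(r)}-\frac1{V(r')}\Big)\le\frac3{V(r)}.$$
Now let $r'\to\infty$. $\square$

## 3. Proofs of Theorems 1 and 2

Fix $r$ with $v(r)>0$ and put $x_k=2^kr$ for $k\ge0$. Call $k$ *heavy* if $x_k^2\mu(x_k)>v(x_k)$, and *light* otherwise. Let $H$ be the union of the intervals $(1/x_{k+1},1/x_k]$ over heavy $k$, and let $L=(0,1/r]\setminus H$.

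**Lemma 9.** *We have*
$$\int_H\frac{t\,dt}{R(t)}\le\frac{420}{\sqrt{v(r)V(r)}}, \tag{3.1}$$
$$x^2R(1/x)\ge V(x)/24\qquad\text{whenever }1/x\in L. \tag{3.2}$$

*Proof.* If $k$ is heavy, then (2.1) and the monotonicity of $\mu$ give
$$V(x_k)-V(x_k/2)\ge\tfrac34x_k^2\mu(x_k)\ge\tfrac38V(x_k).$$
So if $k_0<k_1<\cdots$ are the heavy indices, then $V(x_{k_n})\ge(8/5)^nV(r)$. Since $v(x_{k_n})\ge v(r)$ and $\sum_{n\ge0}(5/8)^{n/2}<5$, Lemma 7 yields (3.1).

If $k$ is light and $x_k\le x<2x_k$, then
$$V(x)\le4V(x_k)\le8v(x_k)\le8v(x).$$
Thus (3.2) follows from (2.2). $\square$

**3.1. Proof of Theorem 1.** Put $f(\alpha,\gamma)=|\gamma|/(\alpha^2+\gamma^2)$ for $\alpha>0$, so that $|\Im(1/\Psi)|=f(R,I)$. Since $f(R,I)\le1/2R$, the contribution of $H$ to (1.3) is at most $210/\sqrt{v(r)V(r)}$, by (3.1).

On $L$ we substitute $t=1/x$. As $f$ is homogeneous of degree $-1$,
$$\int_Ltf(R(t),I(t))\,dt=\int_{\{1/x\in L\}}f\big(x^2R(1/x),\,x^2I(1/x)\big)\,\frac{dx}x.$$
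The function $f$ is non-increasing in $\alpha$, and it is Lipschitz in $\gamma$ with constant $\alpha^{-2}$. By (3.2) and (2.3), for $1/x\in L$,
$$f\big(x^2R(1/x),x^2I(1/x)\big)\le f\Big(\frac V{24},\,g\Big)+24^2\,\frac{2e}{V^2}\le24^2\bigg[\frac g{V^2+g^2}+\frac{2e}{V^2}\bigg].$$
By Lemma 8 the contribution of $L$ is at most $9\cdot24^2/V(r)$. Since $v\le V$, this proves (1.3) with $C_0=5400$.

For the last assertion, the case $\Psi(t)=-ibt$ with $b\ne0$ is trivial. In the other cases choose $r\ge1$ with $v(r)>0$, and note that $1/\Psi$ is continuous on $[1/r,1]$. $\square$

**3.2. Proof of Theorem 2.** Put $D(x)=x^2|\Psi(1/x)|$, so that
$$\int_0^{1/r}\frac{t\,dt}{|\Psi(t)|}=\int_r^\infty\frac{dx}{xD(x)}.$$
By (2.3) and $e\le V$ we have $D\le4V+g$. This gives the lower bound.

For $1/x\in L$, (3.2) gives $V\le24D$, and then (2.3) gives $g\le D+2V\le49D$. So $L$ contributes at most $73J(r)$. The contribution of $H$ is bounded by (3.1), since $|\Psi|\ge R$. $\square$

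## 4. Proofs of Theorem 3 and Corollary 4

In this section $\Psi=1-\varphi$, so that $I=\Im\varphi$. Constants may depend on the law of $X$.

Since the support of $X$ generates $\mathbb Z$, we have $R(t)>0$ for $0<|t|\le\pi$. Together with (2.2) this gives
$$|\Psi(t)|\ge R(t)\ge ct^2\qquad(|t|\le\pi). \tag{4.1}$$
For every complex number $w$,
$$\Re\{(1-e^{ixt})w\}=(1-\cos xt)\,\Re w+\sin xt\,\Im w. \tag{4.2}$$

**Lemma 10.** *There are $\delta>0$ and $K<\infty$ such that, for $N\ge0$ and $0<|t|\le\delta$,*
$$\Big|\Im\frac{\varphi(t)^N}{\Psi(t)}\Big|\le K\Big|\Im\frac1{\Psi(t)}\Big|.$$

*Proof.* Let $X'$ be an independent copy of $X$, and put
$$\Delta(t)=1-|\varphi(t)|^2=E[1-\cos t(X-X')].$$
As $X$ is non-degenerate, $\Delta(t)\ge c't^2$ for $|t|\le\delta$, if $\delta$ is small enough.

Choose $k$ with $p=P[X=k]>0$. Then $E[1-\cos t(X-k)]\le\Delta(t)/p$. Using $1-\cos(\alpha+\beta)\le2(1-\cos\alpha)+2(1-\cos\beta)$, we obtain
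$$R(t)\le2\Delta(t)/p+k^2t^2\le K'\big(1-|\varphi(t)|\big)\qquad(|t|\le\delta).$$

Let $N\ge1$. We have $|\Im\varphi^N|\le N|\varphi|^{N-1}|I|$ and $N|\varphi|^{N-1}(1-|\varphi|)\le1$. Hence
$$\Big|\Im\frac{\varphi^N}\Psi\Big|\le\frac{|I|}{|\Psi|^2}+N|\varphi|^{N-1}|I|\,\frac R{|\Psi|^2}\le(1+K')\frac{|I|}{|\Psi|^2}.\qquad\square$$

*Proof of Theorem 3.* Denote by $\rho_N(t)$ the function under the modulus in (1.4). By (4.1), (4.2) and Lemma 10, for $0<|t|\le\delta$,
$$|\rho_N(t)|\le Cx^2|\varphi(t)|^N+K|x|\,\Big|\Im\frac t{\Psi(t)}\Big|. \tag{4.3}$$
For $\delta\le|t|\le\pi$, $\rho_N$ is bounded uniformly in $N$. By Theorem 1 the functions $\rho_N$, $N\ge0$, therefore have a common integrable majorant.

Taking $N=0$ gives the absolute convergence in (1.1). Since $|\varphi|<1$ almost everywhere, dominated convergence gives (1.4). Finally,
$$\sum_{n<N}\big(P[S_n=0]-P[S_n=-x]\big)=\frac1{2\pi}\int_{-\pi}^\pi\big(\rho_0(t)-\rho_N(t)\big)\,dt,$$
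and (1.1) follows on letting $N\to\infty$. $\square$

*Proof of Corollary 4.* We may assume $x\ne0$. The sum to be estimated equals $(2\pi)^{-1}\int_{-\pi}^\pi\rho_N\,dt$. The additional hypothesis gives $|\varphi(t)|\le e^{-c''t^2}$ on $[-\pi,\pi]$.

Put $r=N^{1/3}$. For large $N$, (4.3) and (1.3) show that the range $|t|\le1/r$ contributes at most
$$Cx^2N^{-1/2}+C|x|/\sqrt{v(r)V(r)}.$$
By (4.1) the remaining range contributes at most $Cr\exp(-c''N^{1/3})$, which is $O(N^{-1/2})$. $\square$

## 5. Proof of Theorem 5

Assume (R). The Fourier transform of $U_q$ is $1/(q+\Psi)$. By the resolvent equation
$$u_q=u_1+(1-q)\,U_q*u_1, \tag{5.1}$$
every $U_q$ has a bounded continuous density $u_q$. Clearly $u_q(0)$ is non-increasing in $q$.

The even part of $u_q$ has the non-negative Fourier transform $\Re\{1/(q+\Psi)\}$. Hence
$$\int_{\mathbb R}\Re\frac1{q+\Psi(t)}\,dt=2\pi u_q(0),\qquad u_q(x)+u_q(-x)\le2u_q(0). \tag{5.2}$$

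As $q\to\infty$, $qU_q$ converges weakly to $\delta_0$, so (5.1) gives
$$u_q(0)\to0. \tag{5.3}$$
By (5.1)–(5.3), $u_1$ is the uniform limit of the uniformly continuous functions $(q-1)\,u_q*u_1$. Thus $u_1$, and with it every $u_q$, is uniformly continuous.

Since $u_1$ is a probability density, $\Psi(t)\ne0$ for $t\ne0$. By the Riemann–Lebesgue lemma, $|\Psi(t)|\to\infty$ as $|t|\to\infty$.

We shall use the well-known subadditivity of $\sqrt{|\Psi|}$ (see [BF, Section 7]). It follows from the identity
$$\Psi(t)+\Psi(t')-\Psi(t+t')=-\sigma^2tt'+\int(1-e^{ity})(1-e^{it'y})\,\nu(dy),$$
whose right side is at most $2\sqrt{R(t)R(t')}$ in modulus by the Cauchy–Schwarz inequality.

The next lemma rests on the fact that one small value of $|\Psi|$ forces many others at higher frequencies.

**Lemma 11.** *Let $T>0$ and $m=\min_{T\le t\le2T}|\Psi(t)|$. Then*
$$\int_T^{2T}\frac{dt}{|\Psi(t)|}\le64\pi\,u_m(0).$$

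*Proof.* If $|\Psi(t)|\le s$, then $\Re\{1/(s+\Psi(t))\}\ge1/4s$. By (5.2),
$$\big|\{t\in\mathbb R:|\Psi(t)|\le s\}\big|\le8\pi s\,u_s(0)\qquad(s>0). \tag{5.4}$$

Choose $t_0\in[T,2T]$ with $|\Psi(t_0)|=m$. For $s\ge m$ put $E_s=\{t\in[T,2T):|\Psi(t)|\le s\}$. If $t\in E_s$ and $j$ is an integer with $0\le j\le\sqrt{s/m}$, then
$$\sqrt{|\Psi(t+jt_0)|}\le\sqrt s+j\sqrt m\le2\sqrt s.$$
There are at least $\sqrt{s/m}$ such $j$, and the sets $E_s+jt_0$ are disjoint because $t_0\ge T$. Applying (5.4) with $4s$ in place of $s$, we find
$$\sqrt{s/m}\;|E_s|\le32\pi s\,u_{4s}(0)\le32\pi s\,u_m(0).$$
Consequently
$$\int_T^{2T}\frac{dt}{|\Psi(t)|}=\int_m^\infty\frac{|E_s|}{s^2}\,ds\le32\pi\sqrt m\,u_m(0)\int_m^\infty s^{-3/2}\,ds=64\pi\,u_m(0).\qquad\square$$

*Proof of* (i). As $T\to\infty$ we have $m\to\infty$, so the first assertion follows from Lemma 11 and (5.3).

Let $K_T$ be the de la Vallée Poussin kernel. Its Fourier transform equals $1$ on $[-T,T]$, vanishes outside $[-2T,2T]$, and is linear on the two intervals in between. Since $u_q$ is bounded and uniformly continuous, $K_T*u_q\to u_q$ uniformly. As $|q+\Psi|\ge|\Psi|$,
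$$\sup_x\bigg|K_T*u_q(x)-\frac1{2\pi}\int_{-T}^T\frac{e^{-ixt}}{q+\Psi(t)}\,dt\bigg|\le\frac1\pi\int_T^{2T}\frac{dt}{|\Psi(t)|}\to0.$$
This proves (i).

*Proof of* (ii). By (i),
$$u_q(0)-u_q(-x)=\frac1\pi\int_0^1\Re\frac{1-e^{ixt}}{q+\Psi(t)}\,dt+\lim_{T\to\infty}\frac1\pi\int_1^T\Re\frac{1-e^{ixt}}{q+\Psi(t)}\,dt, \tag{5.5}$$
and the limit is uniform in $x$.

We first treat the range $t\ge1$. There $|\Psi|\ge c|1+\Psi|$. Also $|1+\Psi|^{-2}\le\Re\{1/(1+\Psi)\}$, so (5.2) gives $\int_1^\infty|\Psi|^{-2}\,dt<\infty$. Furthermore
$$\Big|\frac1{q+\Psi}-\frac1\Psi\Big|\le\frac q{|\Psi|^2}.$$
Hence the limit in (5.5) exists also for $q=0$, uniformly in $x$. It differs from the limit for $q>0$ by $O(q)$, again uniformly in $x$.

Now consider $0<t\le1$. Condition (R) excludes $\Psi(t)=-ibt$, and $\Psi$ has no zero in $(0,1]$. By (2.2), $|\Psi(t)|\ge ct^2$ on this interval, and by Theorem 1 condition (B) holds. For all $q\ge0$,
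$$\Big|\frac{t^2}{q+\Psi}\Big|\le\frac1c,\qquad\Big|\Im\frac t{q+\Psi}\Big|\le\Big|\Im\frac t\Psi\Big|.$$
In view of (4.2), the first integral in (5.5) converges absolutely for $q=0$. By dominated convergence it is continuous at $q=0$, uniformly for $x$ in bounded sets. Letting $q\downarrow0$ in (5.5) completes the proof. $\square$

## 6. Examples

**6.1. The order of the bound (1.3).** Given $v_0>0$, $\lambda\ge0$ and $\ell>1$, let
$$\Psi(t)=\tfrac12v_0t^2-iv_0t+\lambda(1-\cos\ell t).$$
Then $v(1)=v_0$ and $V(1)=v_0+\lambda$. Put $\theta=\sqrt{v(1)/V(1)}$.

Suppose $t\in[\frac12,1]$ and $\ell t$ is within $\theta$ of $2\pi\mathbb Z$. Then $R(t)\le v_0$ and $v_0/2\le I(t)\le v_0$, so $|\Im(t/\Psi)|\ge1/8v_0$. The measure of the set of such $t$ tends to $\theta/2\pi$ as $\ell\to\infty$. Hence
$$\liminf_{\ell\to\infty}\int_0^1\Big|\Im\frac t{\Psi(t)}\Big|\,dt\ge\frac1{16\pi\sqrt{v(1)V(1)}}.$$
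So (1.3) is attained up to an absolute factor for all prescribed values $0<v(1)\le V(1)$.

**6.2. No weight can be inserted in (B).** Let $w$ be positive, non-decreasing and unbounded on $[1,\infty)$. Choose integers $y_k\ge11\cdot2^k$ $(k\ge1)$ with $y_{k+1}>2y_k$ and $w(y_k/8)\ge2^k$. Let
$$P[X=y_k]=p_k:=2^{-k}y_k^{-2},\qquad P[X=-1]=\sum_kp_ky_k\le\tfrac18,$$
and put the remaining mass at $0$. Then $EX=0$ and $EX^2\le2$, so $|\Psi(t)|\le t^2$.

For $4/y_k\le t\le8/y_k$,
$$-I(t)=E[tX-\sin tX]\ge3p_k-t^3/48\ge2p_k.$$
The integral of $|\Im(t/\Psi)|$ over this interval is therefore at least $\frac3{64}2^{-k}$. The intervals are disjoint, so
$$\int_0^1w(1/t)\Big|\Im\frac t{1-\varphi(t)}\Big|\,dt=\infty$$
for this recurrent r.w.

**6.3. The improper integral in Theorem 5.** For the asymmetric Cauchy process,
$$\Psi(t)=|t|+i\beta\tfrac2\pi\,t\log|t|\qquad(0<|\beta|\le1).$$
As $t\to\infty$, $\Re(1/\Psi)$ is of order $1/(t\log^2t)$ and $|\Im(1/\Psi)|$ is of order $1/(t\log t)$. The process has unbounded variation, so (R) holds, while (A) fails. By (4.2), the integral in (1.2) is not absolutely convergent at infinity for any $x\ne0$. Thus improper convergence in Theorem 5(ii) cannot be replaced by absolute convergence.
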